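\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\Sfh}{\mathrm{S}\fh}
\newcommand{\phy}{\mathbf{f}}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\bnabla}{{\bar\nabla}}
\newcommand{\bDelta}{{\bar\Delta}}
\newcommand{\Ex}{\mathcal{E}x_W}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Db}{D^{\mathrm{b}}}
\newcommand{\Dfd}{D^{\mathrm{b}}_{\mathrm{fd}}}
\newcommand{\fd}{\textup{-}\mathrm{gmod}_{\mathrm{fd}}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\uHom}{\underline{\Hom}}
\newcommand{\uExt}{\underline{\Ext}}
\newcommand{\uEnd}{\underline{\mathrm{End}}}
\newcommand{\Lo}{\otimes^{L}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\simto}{\overset{\sim}{\to}}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\thk}{thick}

\numberwithin{equation}{section}
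\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\title{Kostka systems and Ringel duality for reflection groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $W$ be a complex reflection group with reflection representation $\fh$. Achar used Kato's Kostka systems to define an exotic $t$-structure on the derived category of finite-dimensional graded $\C[W]\#\Sfh$-modules. His main theorem recovers this category as the derived category of the exotic heart. We give a short proof, by identifying the heart with the category of finite-dimensional graded modules over the endomorphism ring of a tilting module.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}

Kato~\cite{K1} showed that the Green functions of a reductive group can be read off from certain finite-dimensional graded modules $\bnabla_\chi$ over the ring $A=\C[W]\#\Sfh$. These modules form a \emph{Kostka system}. Achar~\cite{A1} used them to define the \emph{exotic} $t$-structure on $\Dfd(A)$. The main result of his paper, \cite[Theorem~6.9]{A1}, is that its heart $\Ex$ admits an equivalence of triangulated categories
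\begin{equation}\label{eqn:main}
\Db\Ex \simto \Dfd(A).
\end{equation}

In this paper, we obtain the $t$-structure and the equivalence together (see Theorem~\ref{thm:main}). Universal extensions produce a tilting right $A$-module $T$. If $E$ is its endomorphism ring, then $T\Lo_A-$ is an equivalence from $\Dfd(A)$ to $\Dfd(E)$. It remains to see that this functor carries the exotic $t$-structure to the standard one. For that, we filter $A$ by two-sided ideals, one for each phylum, and tensor this filtration with an arbitrary complex. As a by-product, we get
\[
\Ex\cong E\fd .
\]
Thus $\Ex$ is a Ringel dual in the literal sense, in line with a speculation in~\cite[\S6.3]{A1}.

\subsection{Relation to earlier work}

The only earlier proof of~\eqref{eqn:main} that we know is the one in~\cite{A1}. It studies several triangulated and abelian categories attached to each phylum, in order to show that the $\bnabla_\chi$ form a dualizable quasi-exceptional set in the sense of~\cite{Bez}. It then applies Theorems~2.10 and~3.15 of~\cite{A2}, in versions for preorders whose proofs are not written out. We use none of these steps.

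Our tools are classical. The construction of $T$ is Ringel's~\cite{Rin}; see~\cite{AHLU, BS} for stratified algebras. The closest precedent is the work of Fujita~\cite{Fuj}, who used finiteness over the center to carry out this construction for affine quasi-hereditary algebras, and who deduced a derived equivalence with the homotopy category of tilting modules. Lemmas~\ref{lem:layers} and~\ref{lem:orth} are standard arguments from the theory of stratified algebras~\cite{CPS, Kle}. For highest weight categories, the description of Ringel duality through exceptional sequences is also known; see~\cite[\S3.2]{BB}. What we add is the identification of the resulting $t$-structure with the exotic one.

The proof ends with Section~\ref{sect:main} and does not involve the dual objects $\bDelta_\chi$ of~\cite{A1}. These are discussed in Section~\ref{sect:dual}. It turns out that they need not lie in $\Ex$, although this is asserted in~\cite[Theorem~6.3]{A1} and used in the proof of~\eqref{eqn:main} given there. We give an example in type $B_4$, and we recover the rest of that theorem after replacing $\bDelta_\chi$, where needed, by its zeroth exotic cohomology.

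\subsection{Hypotheses}

In~\cite{A1}, three properties established by Kato for generalized Springer correspondences are taken as axioms \cite[Theorem~4.4]{A1}, and \eqref{eqn:main} is stated for any reflection group and preorder that satisfy them. We assume only the third, which is condition~(K) below. Our result therefore covers all of those cases.

\section{Notation and preliminaries}

\subsection{Graded modules}

All algebras and modules are $\mathbb{Z}$-graded, and $\la n\ra$ raises grades by $n$. We write $\uHom$, $\uExt$, and $\uEnd$ for the sums of the corresponding spaces over all grading shifts, and we put $\uHom^k(X,Y)=\uHom(X,Y[k])$.

For an algebra $R$, let $R\fd$ be the category of finite-dimensional left modules. Let $D(R)$ be the derived category of all left modules, and let $\Dfd(R)$ be the full subcategory of complexes with finite-dimensional total cohomology. For noetherian $R$, one gets an equivalent category $\Dfd(R)$ by starting from finitely generated modules, as is done in~\cite{A1}.

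We write $\add(M)$ for the class of summands of finite direct sums of the $M\la n\ra$, and $\thk(M)$ for the smallest triangulated subcategory that contains the $M\la n\ra$ and is closed under summands. Objects of $\thk(R)$ are called \emph{perfect}.

\subsection{Reflection groups and phyla}

Fix a complex reflection group $W$ acting on $\fh$, and let $A=\C[W]\#\Sfh$, with $\fh$ in grade~$1$. This ring has finite global dimension, and it is a finite module over the central noetherian subring $Z=(\Sfh)^W$. Hence finitely generated $A$-modules are perfect, and the $\uExt$-groups between them are finitely generated over $Z$. For $\chi\in\Irr(W)$, let $L_\chi$ be the corresponding representation, and let $P_\chi=A\otimes_{\C[W]}L_\chi$.

As in~\cite{A1}, fix a total preorder $\precsim$ on $\Irr(W)$ such that $\chi\sim\bar\chi$ for all $\chi$. List its equivalence classes, or \emph{phyla}, as $\phy_1\prec\dots\prec\phy_r$. Let $e_i\in\C[W]$ be the sum of the central idempotents of the characters in $\phy_i$, and put
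\begin{gather*}
J_i=A(e_1+\dots+e_i)A,\qquad J_0=0,\\
U_i=(A/J_{i-1})e_i,\qquad V_i=e_i(A/J_{i-1}),\qquad B_i=e_i(A/J_{i-1})e_i .
\end{gather*}
Then $U_i$ is an $(A,B_i)$-bimodule and $V_i$ is a $(B_i,A)$-bimodule. The algebra $B_i$ is nonnegatively graded, with $e_i\C[W]$ in grade~$0$, so its simple modules are the $L_\chi\la n\ra$ with $\chi\in\phy_i$.

Let $\tau$ be the anti-automorphism of $A$ that fixes $\fh$ and inverts the elements of $W$. It fixes each $e_i$, because $\chi\sim\bar\chi$. So it exchanges left and right modules, and $U_i$ with $V_i$.

\subsection{Kostka systems}

For $\chi\in\phy_i$, set
\[
\nabla_\chi=P_\chi/J_{i-1}P_\chi
\qquad\text{and}\qquad
\bnabla_\chi=U_i\otimes_{B_i}L_\chi .
\]
Thus $U_i$ is a direct sum of copies of the $\nabla_\chi$ with $\chi\in\phy_i$, and $\bnabla_\chi$ is the quotient of $\nabla_\chi$ by the submodule generated by the positive grades of $e_i\nabla_\chi$. These are the modules of \cite[(4.6), (4.7)]{A1}, which Kato calls $\tilde K_\chi$ and $K_\chi$. Since $U_i$ is finitely generated over $Z$, and hence over $B_i$, the module $\bnabla_\chi$ is finite-dimensional.

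Our standing assumption is the following.
\begin{itemize}
\item[(K)] Every $P_\chi$ has a finite filtration with subquotients of the form $\nabla_\psi\la n\ra$.
\end{itemize}
Kato proved that (K) holds when $W$ and $\precsim$ come from a generalized Springer correspondence. See \cite[Theorem~4.1]{K2}, together with the remark in~\cite[\S1]{K2} on the generalized case.

The \emph{exotic $t$-structure} of \cite[Theorem~6.3]{A1} is the $t$-structure on $\Dfd(A)$ whose nonpositive part is
\begin{equation}\label{eqn:aisle}
\cD^{\le0}=\{X\in\Dfd(A)\mid \uHom^k(X,\bnabla_\chi)=0\text{ for all $\chi$ and all $k<0$}\}.
\end{equation}
There is at most one such $t$-structure, and its existence is part of what we will prove. Its nonnegative part is denoted by $\cD^{\ge0}$ and its heart by $\Ex$.

\subsection{Two general lemmas}

The first is a variant of \cite[Lemma~2.1]{A1} that allows negative grades.

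\begin{lem}\label{lem:fd}
Let $R$ be an algebra with finite-dimensional graded components, which vanish in grades below $-c$ for some $c\ge0$. Then the natural functor $\Db(R\fd)\to\Dfd(R)$ is an equivalence.
\end{lem}
\begin{proof}
By the usual effacement criterion (cf.~\cite[Proposition~3.1.16]{BBD}), it suffices to show the following. Given $X,Y\in R\fd$ and $k>0$, there is a surjection $X'\to X$ in $R\fd$ with $\Ext^k_R(X',Y)=0$, where $\Ext_R$ is computed among all graded modules.

Choose a surjection $P\to X$ with $P$ free of finite rank, and let $N\subset P$ be the submodule generated by the elements of grade at least $m$. Then $X'=P/N$ is finite-dimensional, and it maps onto $X$ for $m\gg0$. The module $N$ has a free resolution whose $j$th term is generated in grades at least $m-jc$. So for $m\gg0$ we have $\Ext^{k-1}_R(N,Y)=0$, and therefore $\Ext^k_R(X',Y)=0$.
\end{proof}

Next, let $M$ be an $(R,A)$-bimodule that is finitely generated over $A$. Let $M^\vee=R\uHom_{A}(M,A)$, a complex of $(A,R)$-bimodules. Since $M$ is perfect over $A$, the functor $M^\vee\Lo_R-$ is left adjoint to $M\Lo_A-:D(A)\to D(R)$, and
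\begin{equation}\label{eqn:vee}
N\Lo_AM^\vee\cong R\uHom_A(M,N)
\end{equation}
for every right $A$-module $N$. The unit of the adjunction is obtained by tensoring with the natural map $R\to R\uHom_A(M,M)$. These facts give the tilting theorem of~\cite{Hap, Ric, Kel} in the form we need.

\begin{lem}\label{lem:morita}
Let $T$ be a finitely generated right $A$-module such that $A\in\thk(T)$ and $\uExt^k(T,T)=0$ for all $k>0$. Let $E=\uEnd_A(T)$. Then $F=T\Lo_A-$ is an equivalence $\Dfd(A)\simto\Dfd(E)$.
\end{lem}
\begin{proof}
Since $E\cong R\uHom_A(T,T)$, the unit of the adjunction is an isomorphism. Hence $F$ kills the cone of the counit. Since $A\in\thk(T)$, the functor $F$ kills no nonzero object, so the counit is an isomorphism too. Thus $F:D(A)\to D(E)$ is an equivalence. Finally, $\thk(T)=\thk(A)$, so $T\Lo_AX$ has finite-dimensional total cohomology if and only if $A\Lo_AX=X$ does.
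\end{proof}

\section{Bimodules associated to a phylum}

We begin by restating (K) in terms of the ideals $J_i$.

\begin{lem}\label{lem:layers}
As a right $A$-module, $J_i/J_{i-1}$ lies in $\add(V_i)$. Multiplication gives an isomorphism of bimodules
\[
U_i\otimes_{B_i}V_i\simto J_i/J_{i-1},
\]
and both $U_i$ and $V_i$ are finitely generated and projective over $B_i$.
\end{lem}
\begin{proof}
For $\chi\in\phy_i$, the module $\nabla_\chi$ is projective in the Serre subcategory of modules killed by $e_1,\dots,e_{i-1}$. Hence $\uExt^1(\nabla_\chi,\nabla_\psi)=0$ whenever $\chi\precsim\psi$. This lets us reorder the filtration of $A$ supplied by (K), obtaining left ideals $0=M_0\subset\dots\subset M_r=A$ with $M_i/M_{i-1}\in\add(U_i)$. Now $M_i$ is generated by $(e_1+\dots+e_i)M_i$, while $A/M_i$ is killed by $e_1+\dots+e_i$. So $M_i=J_i$. Applying $\tau$ gives the first assertion.

For any $N\in\add(V_i)$, the right $B_i$-module $Ne_i$ is finitely generated and projective, and the map $Ne_i\otimes_{B_i}V_i\to N$ is bijective. Indeed, both claims are clear for $N=V_i$. Take $N=J_i/J_{i-1}$, for which $Ne_i=U_i$. This gives the isomorphism and the claim about $U_i$. The claim about $V_i$ follows by applying $\tau$.
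\end{proof}

Call a right $A$-module \emph{$V$-filtered} if it has a finite filtration each of whose layers lies in some $\add(V_j)$. By the lemma, $A$ is $V$-filtered. So is the first term of the exact sequence
\begin{equation}\label{eqn:syz}
0\to e_iJ_{i-1}\to e_iA\to V_i\to0,
\end{equation}
whose layers $e_i(J_j/J_{j-1})$ involve only the $V_j$ with $j<i$. By induction on $i$, it follows that
\begin{equation}\label{eqn:thick}
e_iJ_{i-1}\in\thk(e_1A\oplus\dots\oplus e_{i-1}A).
\end{equation}

\begin{lem}\label{lem:orth}
\begin{enumerate}
\item $R\uHom_A(V_i,V_j)$ is $B_i$ if $i=j$, and is $0$ if $i<j$.
\item $V_i\Lo_AU_j$ is $B_i$ if $i=j$, and is $0$ if $i\ne j$.
\end{enumerate}
\end{lem}
\begin{proof}
Suppose $i\le j$. Both $V_j$ and $U_j$ are killed by $e_1,\dots,e_{i-1}$. By~\eqref{eqn:syz} and~\eqref{eqn:thick}, we may therefore replace $V_i$ by $e_iA$ in the first argument of either functor. The results are $V_je_i$ and $e_iU_j$, which have the stated values. The case $i>j$ of (2) follows by applying $\tau$.
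\end{proof}

Let $F_i=V_i\Lo_A-$. Since $V_i$ is perfect, this functor takes $\Dfd(A)$ to $\Dfd(B_i)$. Since $U_j$ is flat over $B_j$, Lemma~\ref{lem:orth}(2) gives
\begin{equation}\label{eqn:Fnabla}
F_i\bnabla_\chi\cong
\begin{cases}
L_\chi&\text{if $\chi\in\phy_i$,}\\
0&\text{otherwise.}
\end{cases}
\end{equation}
Conversely, the $F_i$ tell us how to build any object out of the $\bnabla_\chi$.

\begin{lem}\label{lem:build}
Every $X\in\Dfd(A)$ is an iterated extension of objects $\bnabla_\chi\la n\ra[-k]$, where $\chi\in\phy_i$ for some $i$ with $H^k(F_iX)\neq0$.
\end{lem}
\begin{proof}
Represent $X$ by a bounded-above complex of projectives. By Lemma~\ref{lem:layers}, the subcomplexes $J_iX$ filter it with layers
\[
(J_i/J_{i-1})\otimes_AX\cong U_i\otimes_{B_i}F_iX .
\]
The complex $F_iX$ is an iterated extension of objects $L_\chi\la n\ra[-k]$ with $\chi\in\phy_i$ and $H^k(F_iX)\ne0$. The exact functor $U_i\otimes_{B_i}-$ sends these to the $\bnabla_\chi\la n\ra[-k]$.
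\end{proof}

\section{Main results}\label{sect:main}

\subsection{Construction of the tilting module}

The following is Ringel's construction, in the form used in~\cite{Fuj}.

\begin{prop}\label{prop:tilt}
For each $i$, there is an exact sequence of right $A$-modules
\begin{equation}\label{eqn:tilt}
0\to V_i\to T_i\to C_i\to0
\end{equation}
such that $C_i$ has a finite filtration with layers in the $\add(V_j)$ with $j>i$, and such that $\uExt^k(M,T_i)=0$ for all $V$-filtered $M$ and all $k>0$.
\end{prop}
\begin{proof}
We construct modules $V_i=N_i\subset N_{i+1}\subset\dots\subset N_r$ with $N_j/N_{j-1}\in\add(V_j)$ and with $\uExt^1(V_l,N_j)=0$ for all $l\le j$. The vanishing holds for $N_i$ by Lemma~\ref{lem:orth}(1).

Given $N_{j-1}$, choose finitely many homogeneous generators of the $Z$-module $\uExt^1(V_j,N_{j-1})$. They define an extension
\[
0\to N_{j-1}\to N_j\to Q\to0,
\]
where $Q$ is a finite direct sum of grading shifts of $V_j$, and where the connecting map $\uHom(V_j,Q)\to\uExt^1(V_j,N_{j-1})$ is surjective. For $l\le j$ we have $\uExt^1(V_l,Q)=0$ by Lemma~\ref{lem:orth}(1). The long exact sequence now gives $\uExt^1(V_l,N_j)=0$.

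Set $T_i=N_r$. We have proved the required vanishing for $k=1$. For $k\ge1$, the sequence~\eqref{eqn:syz} gives $\uExt^{k+1}(V_l,T_i)\cong\uExt^k(e_lJ_{l-1},T_i)$. As $e_lJ_{l-1}$ is $V$-filtered, the general case follows by induction on $k$.
\end{proof}

Put
\[
T=T_1\oplus\dots\oplus T_r,\qquad E=\uEnd_A(T),\qquad F=T\Lo_A-.
\]
Since $T$ is $V$-filtered, $\uExt^k(T,T)=0$ for $k>0$. Descending induction on $i$ in~\eqref{eqn:tilt} shows that $\thk(T)$ contains every $V_i$, so it contains $A$. Thus Lemma~\ref{lem:morita} applies to $T$. Also, $E$ is finitely generated over $Z$, so Lemma~\ref{lem:fd} applies to $E$. We obtain equivalences
\begin{equation}\label{eqn:equiv}
\Dfd(A)\xrightarrow[\ \sim\ ]{F}\Dfd(E)\xleftarrow[\ \sim\ ]{}\Db(E\fd).
\end{equation}

\subsection{Derived equivalence}

It remains to describe the standard $t$-structure of $\Dfd(E)$ in terms of $A$.

\begin{prop}\label{prop:coaisle}
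For $X\in\Dfd(A)$, the following conditions are equivalent:
\begin{enumerate}
\item $FX$ has no cohomology in negative degrees.
\item No $F_iX$ has cohomology in negative degrees.
\item $X$ is an iterated extension of objects $\bnabla_\chi\la n\ra[-k]$ with $k\ge0$.
\end{enumerate}
\end{prop}
\begin{proof}
Condition (2) implies (1) because $T$ is $V$-filtered. Conversely, assume (1). The sequence~\eqref{eqn:tilt} gives a distinguished triangle
\[
(C_i\Lo_AX)[-1]\to F_iX\to T_i\Lo_AX\to
\]
of complexes of vector spaces. The third term is a summand of $FX$. If the $F_jX$ with $j>i$ have no cohomology in negative degrees, then neither does the first term, and so neither does $F_iX$. Thus (2) follows by descending induction on $i$.

Finally, (2) implies (3) by Lemma~\ref{lem:build}, and (3) implies (2) by~\eqref{eqn:Fnabla}.
\end{proof}

\begin{thm}\label{thm:main}
Assume \textup{(K)}. The category $\cD^{\le0}$ of~\eqref{eqn:aisle} is the nonpositive part of a bounded $t$-structure on $\Dfd(A)$. Its heart $\Ex$ contains the $\bnabla_\chi\la n\ra$, and $F$ identifies $\Ex$ with the finite-length category $E\fd$. The inclusion of $\Ex$ in $\Dfd(A)$ extends to an equivalence of triangulated categories
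\[
\Db\Ex\simto\Dfd(A).
\]
\end{thm}
\begin{proof}
Transport the standard $t$-structure of $\Db(E\fd)$ to $\Dfd(A)$ along \eqref{eqn:equiv}. The result is a bounded $t$-structure, whose nonnegative part $\cD^{\ge0}$ is described by Proposition~\ref{prop:coaisle}(3). Its nonpositive part is the left orthogonal of $\cD^{\ge0}[-1]$. So it consists of the objects $X$ with $\Hom(X,\bnabla_\chi\la n\ra[-k])=0$ for all $\chi$, all $n$, and all $k\ge1$. This is exactly $\cD^{\le0}$.

The $\bnabla_\chi\la n\ra$ lie in $\cD^{\ge0}$, and they lie in $\cD^{\le0}$ because they are modules. By construction, $F$ restricts to an equivalence $\Ex\simto E\fd$. Hence $\Db\Ex\cong\Db(E\fd)\cong\Dfd(A)$ by~\eqref{eqn:equiv}, and the composite restricts to the inclusion on $\Ex$.
\end{proof}

\section{The dual objects}\label{sect:dual}

This section is not needed for Theorem~\ref{thm:main}. It compares our construction with the remaining assertions of \cite[Theorem~6.3]{A1}.

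\subsection{A second description of $\cD^{\ge0}$}

For $\chi\in\phy_i$, the module $L_\chi=F_i\bnabla_\chi$ is perfect over $B_i$, because $\bnabla_\chi$ is perfect over $A$ and $F_iA=V_i$ is perfect over $B_i$. Therefore $\bnabla_\chi$ lies in $\thk(U_i)$, which is contained in $\thk(Ae_1\oplus\dots\oplus Ae_i)$ by the left-hand versions of~\eqref{eqn:syz} and~\eqref{eqn:thick}. Let
\[
\cD_{<i}=\Dfd(A)\cap\thk(Ae_1\oplus\dots\oplus Ae_{i-1}).
\]
Objects of $\cD_{<i}$ are killed by the $F_j$ with $j\ge i$. By Lemma~\ref{lem:build}, any object of $\Dfd(A)$ killed by these functors lies in the triangulated category generated by the $\bnabla_\psi\la n\ra$ with $\psi\in\phy_1\cup\dots\cup\phy_{i-1}$, and we have just seen that this category is contained in $\cD_{<i}$. So all three categories coincide.

For $\chi\in\phy_i$, the dual object of~\cite[Proposition~6.2]{A1} is an object $\bDelta_\chi\in\Dfd(A)$ with $\Hom(\bDelta_\chi,\cD_{<i})=0$, equipped with a map $\bDelta_\chi\to\bnabla_\chi$ whose cone lies in $\cD_{<i}$. These properties determine it up to unique isomorphism.

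\begin{prop}\label{prop:dual}
The dual object exists and is given by $\bDelta_\chi=V_i^\vee\Lo_{B_i}L_\chi$. It lies in $\cD^{\le0}$, and
\[
\cD^{\ge0}=\{X\in\Dfd(A)\mid\uHom^k(\bDelta_\chi,X)=0\text{ for all $\chi$ and all $k<0$}\}.
\]
\end{prop}
\begin{proof}
Define $\bDelta_\chi$ by the formula. The total cohomology of $V_i^\vee$ is finitely generated over $Z$, hence over $B_i$. Since $L_\chi$ is perfect and finite-dimensional, $\bDelta_\chi$ lies in $\Dfd(A)$. By adjunction,
\begin{equation}\label{eqn:adj}
\uHom^k_A(\bDelta_\chi,X)\cong\uHom^k_{B_i}(L_\chi,F_iX).
\end{equation}
This vanishes for $X\in\cD_{<i}$. Let $\bDelta_\chi\to\bnabla_\chi$ be adjoint to the isomorphism $L_\chi\cong F_i\bnabla_\chi$. By~\eqref{eqn:vee} and Lemma~\ref{lem:orth}(1), we have $F_j\bDelta_\chi=0$ for $j>i$, and the unit $L_\chi\to F_i\bDelta_\chi$ is an isomorphism. So the cone is killed by all $F_j$ with $j\ge i$, as required.

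Next, \eqref{eqn:adj} and~\eqref{eqn:Fnabla} show that $\bDelta_\chi\in\cD^{\le0}$. If $F_iX\neq0$, its lowest nonzero cohomology module contains some $L_\chi\la n\ra$. Thus~\eqref{eqn:adj} vanishes for all $k<0$ and all $\chi\in\phy_i$ if and only if $F_iX$ has no cohomology in negative degrees. Now apply Proposition~\ref{prop:coaisle}.
\end{proof}

\subsection{Simple objects}

Let $\bDelta^0_\chi\in\Ex$ be the zeroth exotic cohomology of $\bDelta_\chi$, and let $\Sigma_\chi$ be the image of the induced map $\bDelta^0_\chi\to\bnabla_\chi$. The next statement says that $\Ex$ is weakly quasi-hereditary in the sense of~\cite{A1}, with the $\bDelta^0_\chi$ as standard objects.

\begin{prop}
The simple objects of $\Ex$ are the $\Sigma_\chi\la n\ra$. The kernel and cokernel of $\bDelta^0_\chi\to\bnabla_\chi$ have only composition factors $\Sigma_\psi\la n\ra$ with $\psi\prec\chi$. For such $\psi$, and for $k=0,1$, we have $\uExt^k(\bDelta^0_\chi,\Sigma_\psi)=\uExt^k(\Sigma_\psi,\bnabla_\chi)=0$.
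\end{prop}
\begin{proof}
Let $\chi\in\phy_i$. By~\eqref{eqn:tilt}, an object $X$ lies in $\cD_{<i}$ if and only if $FX$ is killed by the idempotents of $E$ that project onto the $T_j$ with $j\ge i$. Hence $\cD_{<i}$ is stable under exotic cohomology, and $\cE_{<i}=\Ex\cap\cD_{<i}$ is a Serre subcategory. It contains the kernel and cokernel in question, since these are cohomology objects of the cone of $\bDelta_\chi\to\bnabla_\chi$.

For $Y\in\cE_{<i}$, we have $\uHom^k(Y,\bnabla_\chi)=0$ for all $k$, because $e_1,\dots,e_{i-1}$ kill $\bnabla_\chi$. For $k=0,1$, the space $\uHom^k(\bDelta^0_\chi,Y)$ embeds in $\uHom^k(\bDelta_\chi,Y)=0$, because $\bDelta_\chi\in\cD^{\le0}$. In particular, $\Sigma_\chi$ has no nonzero subobject or quotient in $\cE_{<i}$.

On $\cE_{<i+1}$, the functor $F_i$ agrees with $T_i\Lo_A-$. It is therefore exact there, with kernel $\cE_{<i}$. Since $F_i\Sigma_\chi\cong L_\chi$ is simple, so is $\Sigma_\chi$. Finally, the $\bnabla_\psi\la n\ra$ with $\psi\prec\chi$ generate $\cD_{<i}$, so every simple object of $\cE_{<i}$ is a composition factor of one of them. Induction on $i$ shows that these simple objects are the $\Sigma_\psi\la n\ra$ with $\psi\prec\chi$. The same argument applies to $\cE_{<r+1}=\Ex$.
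\end{proof}

\subsection{An example}

We close by showing that $\bDelta_\chi$ can differ from $\bDelta_\chi^0$. Let $W$ be of type $B_4$, with $x_1,\dots,x_4$ the standard basis of $\fh$, and take the preorder given by the Springer correspondence for $\mathrm{SO}_9$. The three largest unipotent classes have Jordan types $(9)$, $(7,1,1)$, and $(5,3,1)$. In terms of bipartitions, their phyla are (see~\cite[\S13.3]{Car})
\[
\phy_r=\{(4;\emptyset)\},\quad
\phy_{r-1}=\{(3;1),(31;\emptyset)\},\quad
\phy_{r-2}=\{(2;2),(22;\emptyset),(\emptyset;4)\}.
\]

\begin{prop}
In this case, $\bDelta_\chi\notin\Ex$ for some $\chi\in\phy_{r-1}$.
\end{prop}
\begin{proof}
Put $i=r-1$, $\rho=(3;1)$, $\theta=(2;2)$, and $z=x_1^2+\dots+x_4^2\in Z$.

The representation $L_\rho\cong\fh$ has a basis $u_l$ transforming like the $x_l$. The vectors $x_mu_l$ with $m\ne l$ span $(2;2)\oplus(2;11)$. The quotient of $P_\rho$ by these vectors is $\bigoplus_l\C[x_l]u_l$, which involves only characters from $\phy_{r-1}\cup\phy_r$. So this quotient is $\nabla_\rho$. In particular, $z$ acts injectively on $\nabla_\rho$, with finite-dimensional cokernel.

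The representation $L_\theta$ has a basis $v_{kl}=v_{lk}$, for $k\ne l$, transforming like the $x_kx_l$. We have
\[
\fh\otimes L_\theta=(3;1)\oplus(21;1)\oplus(1;3)\oplus(1;21),
\]
and the last three summands are $\prec\theta$. So the grade-$1$ part of $\nabla_\theta$ is $L_\rho$. It has a basis $u'_l$ with $x_kv_{kl}=u'_l$, and $x_mv_{kl}=0$ for $m\notin\{k,l\}$. Given $m\ne l$, choose $k\notin\{m,l\}$; then $x_mu'_l=x_kx_mv_{kl}=0$. Hence $u_l\mapsto u'_l$ defines a nonzero map $\nabla_\rho\la1\ra\to\nabla_\theta$. This map is killed by $z$, since for $k\neq l$ we have
\[
zu'_l=x_l^2x_kv_{kl}=x_kx_lu'_k=0.
\]

Now $e_i\nabla_\rho$ is a summand of the left $B_i$-module $B_i$, and $Y=e_i\nabla_\rho/ze_i\nabla_\rho$ is finite-dimensional. Thus $X=V_i^\vee\Lo_{B_i}Y$ is an iterated extension of objects $\bDelta_\chi\la n\ra$ with $\chi\in\phy_i$. By~\eqref{eqn:vee} and an application of $\tau$, the complex $F_{i-1}X$ is the cone of multiplication by $z$ on $R\uHom_A(\nabla_\rho,U_{i-1})$. So $H^{-1}(F_{i-1}X)$ is, up to a grading shift, the kernel of $z$ on $\uHom(\nabla_\rho,U_{i-1})$. This kernel is nonzero, because $\nabla_\theta$ is a summand of $U_{i-1}$. By Proposition~\ref{prop:coaisle}, $X\notin\cD^{\ge0}$, and the result follows.
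\end{proof}

\end{document}
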